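\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\arena}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\col}{\Omega}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\npconp}{\textsc{NP}\cap\textsc{co-NP}}

\title{Parity Games with Weights are Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a parity game with weights, the protagonist has to answer almost every odd color by a larger even one, while keeping the integer weight accumulated in between bounded from above and from below.
Schewe, Weinert, and Zimmermann proved that solving these games is in $\npconp$ and takes pseudo-quasi-polynomial time.
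Their proof passes through bounded parity games with weights and energy parity games, using two nested fixed-point algorithms.

We give a short proof of this theorem by a reduction to a single mean-payoff game of polynomial size.
The correctness of the reduction relies on no result other than the positional determinacy of mean-payoff games.
Only the bound on the running time needs a second tool, the separating automata known from parity games.
\end{abstract}

\maketitle

\section{Introduction}

There are two established ways to make a parity game quantitative.
Mean-payoff parity games~\cite{CHJ05} and energy parity games~\cite{CD12} put an independent numerical requirement next to the parity condition.
Finitary parity games~\cite{CHH09} measure the parity condition itself: they ask for a bound on the time between an odd color, seen as a request, and the larger even color that answers it.
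Parity games with costs~\cite{FZ14} replace time by nonnegative edge costs.
Parity games with weights, due to Schewe, Weinert, and Zimmermann~\cite{SWZ19}, admit arbitrary integers.

The main theorem of~\cite{SWZ19} (see also~\cite{Wei18}) states that solving parity games with weights is in $\npconp$ and takes pseudo-quasi-polynomial time.
It is proved in layers.
One fixed-point algorithm reduces the problem to a bounded variant, and a second one reduces this variant to energy parity games, with a separate game for each vertex in each iteration.
Strategies for these games are then stitched together.
The argument invokes Borel determinacy, the results of Chatterjee and Doyen on strategies in, and the complexity of, energy parity games~\cite{CD12}, and the algorithm of Daviaud, Jurdzi\'nski, and Lazi\'c~\cite{DJL18}.

We replace these layers by one construction, which gives each player one extra move.
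Player~$0$ may \emph{forfeit} all open requests, but can afford this only finitely often.
Player~$1$ names the direction in which she intends to drive the weight, and may \emph{switch} it.
The resulting game is decided by its simple cycles and is a mean-payoff game.
Whoever wins it also wins the original game, by making the extra moves on behalf of the opponent:
Player~$0$ switches whenever the accumulated weight crosses zero, and Player~$1$ forfeits whenever a request has become too expensive.
We use no result of~\cite{SWZ19} and no result on energy parity games to prove the theorem.

Several ingredients have been used before.
Letting Player~$1$ choose a sign, and simulating her choice by the sign of the accumulated weight, is the idea behind the polarized arenas of~\cite{SWZ19}, the work closest to ours.
The perfect half space games of Colcombet et al.~\cite{CJLS17} use a multi-dimensional form of it and are also solved via mean-payoff games.
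Tracking the largest open request and restarting Player~$1$'s strategy with growing bounds are familiar from finitary parity games and games with costs~\cite{CHH09,FZ14}.
Judging a cycle by its weight, with ties broken by parity, comes from the good-for-energy strategies of~\cite{CD12}.
Storing the largest color since the last reset and releasing it at the next one resembles Lehtinen's register games~\cite{Leh18}, and the encoding of priorities by signed powers is classical~\cite{Jur98}.
Our contribution is to combine them in one game that both players can win positionally.

\section{Preliminaries}

An \textbf{arena} $\arena=(V,V_0,V_1,E)$ is a finite directed graph without dead ends whose vertices are divided between Player~$0$ (he) and Player~$1$ (she).
A \textbf{play} is an infinite path, in which the owner of the current vertex picks the next edge.
Strategies, positional strategies, consistency, and winning from a vertex have their usual meaning.
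For a positional strategy~$\sigma$ of either player and a vertex~$q$, let $\arena[\sigma,q]$ be the graph of all vertices and edges that occur in plays from~$q$ consistent with~$\sigma$.
We extend weight functions from edges to finite paths by summation.

The \textbf{cycle decomposition} of a path is obtained by pushing its edges onto a stack and removing a simple cycle as soon as one is closed.
In a graph with $N$ vertices, fewer than $N$ edges remain on the stack after each step.

\section{Parity Games with Weights}

A \textbf{parity game with weights}~$\game$ consists of an arena~$\arena=(V,V_0,V_1,E)$, a coloring $\col\colon V\to\mathbb N$, and a weighting $w\colon E\to\mathbb Z$, encoded in binary.
Consider a play $\rho=v_0v_1v_2\cdots$.
A position~$j$ of odd color is a \textbf{request}.
It is \textbf{answered} at $k\ge j$ if $\col(v_k)$ is even and at least~$\col(v_j)$.
If $k$ is the first such position, then the \textbf{cost-of-response} is
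\[
\Cor(\rho,j)=\max_{j\le \ell\le k}|w(v_j\cdots v_\ell)| .
\]
Unanswered requests have cost~$\infty$, and positions of even color have cost~$0$.
Player~$0$ wins~$\rho$ if $\limsup_j\Cor(\rho,j)<\infty$, and Player~$1$ wins otherwise.

The play satisfies the \textbf{parity condition} if $\limsup_j\col(v_j)$ is even.
This holds if and only if almost all requests are answered.
In particular, Player~$1$ wins every play that violates the parity condition.

From now on we fix~$\game$.
Let $n=|V|$, let $W=\max(\{1\}\cup\{|w(e)| \mid e\in E\})$, and let $d$ be the least even number above all colors.
After renaming the colors while preserving their order and parity, $d$ is at most twice the number of colors.
In particular, $d\le 2n$.

\section{Solving Parity Games with Weights}

We recall mean-payoff games in Section~\ref{sec:mp}, present the reduction and the main theorem in Section~\ref{sec:red}, and prove the reduction correct in Section~\ref{sec:proof}.

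\subsection{Mean-Payoff Games}\label{sec:mp}

In a mean-payoff game, Player~$0$ wants the limit inferior of the average edge weight to be nonnegative.
We use the positional determinacy of these games in the following form.

\begin{prop}[\cite{EM79,ZP96}]\label{prop:mp}
Let $\arena'$ be an arena with integer edge weights and let $q$ be a vertex.
Exactly one of the following holds.
\begin{enumerate}
\item Player~$0$ has a positional strategy~$\sigma$ such that all cycles of $\arena'[\sigma,q]$ have nonnegative weight.
\item Player~$1$ has a positional strategy~$\tau$ such that all cycles of $\arena'[\tau,q]$ have negative weight.
\end{enumerate}
The first case holds if and only if Player~$0$ wins the mean-payoff game from~$q$.
\end{prop}

Such a strategy can be guessed and then checked in polynomial time by a shortest-path computation.
Hence, deciding which case holds is in $\npconp$.

\subsection{From Parity Games with Weights to Mean-Payoff Games}\label{sec:red}

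We add three pieces of information to a vertex~$v$ of~$\game$: the largest open request~$r$ (zero if there is none), a sign~$s$, and the largest color~$m$ seen since the sign last changed.
On seeing the color~$c$, the value~$r$ becomes
\[
r\oplus c=\begin{cases}\max\{r,c\}&\text{if this number is odd,}\\ 0&\text{otherwise.}\end{cases}
\]
Formally, the arena~$\arena'$ has the $N=6nd^2$ vertices $(v,r,m,s)_t$ with $v\in V$, $r,m\in\{0,\dots,d-1\}$, $s\in\{+1,-1\}$, and a step number $t\in\{1,2,3\}$.
Step~$1$ belongs to the owner of~$v$, step~$2$ to Player~$0$, and step~$3$ to Player~$1$.
Each edge~$f$ has a \textbf{priority}~$p(f)$ and an \textbf{energy}~$g(f)$.
The edges leaving $(v,r,m,s)_t$ are the following.

\begin{center}
\small
\begin{tabular}{cllcc}\toprule
$t$ & Edge & Target & $p$ & $g$\\ \midrule
$1$ & move, for $(v,v')\in E$ & $(v',\,r\oplus\col(v'),\,\max\{m,\col(v')\},\,s)_2$ & $\col(v')$ & $s\cdot w(v,v')$\\ \midrule
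$2$ & pass & $(v,r,m,s)_3$ & $0$ & $0$\\
    & \textbf{forfeit} & $(v,0,0,-s)_1$ & $2d+1$ & $0$\\ \midrule
$3$ & pass, only if $r\ne0$ & $(v,r,m,s)_1$ & $0$ & $0$\\
    & \textbf{switch} & $(v,r,0,-s)_1$ & $d+m$ & $0$\\ \bottomrule
\end{tabular}
\end{center}

Forfeits and switches are called \textbf{flips}.
They are exactly the edges that change the sign, and exactly the edges of priority at least~$d$.
Intuitively, the sign~$s$ is a claim by Player~$1$ that she can drive $s\cdot w$ towards $-\infty$ while a request stays open.
She may drop the claim at any time, and she has to if no request is open.

We assign a winner to each simple cycle~$C$ of~$\arena'$.
\begin{itemize}
\item If $C$ has no flip and $g(C)\neq0$, then Player~$0$ wins~$C$ if $g(C)>0$, and Player~$1$ wins~$C$ if $g(C)<0$.
\item Otherwise, Player~$i$ wins~$C$, where $i$ is the parity of the largest priority on~$C$.
\end{itemize}
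Let $q_v=(v,0,0,+1)_1$.
A positional strategy~$\sigma$ of Player~$i$ is \textbf{cycle-winning} from~$q_v$ if Player~$i$ wins all simple cycles of $\arena'[\sigma,q_v]$.
This describes a mean-payoff game, namely the one with the weights
\[
u(f)=\begin{cases}
N^3W\cdot(-N)^{p(f)}&\text{if $f$ is a flip,}\\
N^{d+1}g(f)+(-N)^{p(f)}&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:weights}
A simple cycle~$C$ satisfies $u(C)>0$ if Player~$0$ wins it, and $u(C)<0$ if Player~$1$ wins it.
\end{lem}

\begin{proof}
The cycle has at most $N$ edges.
Let $h$ be its largest priority.
If $C$ contains a flip, then $h\ge d$.
The edges of priority~$h$ have weight $(-1)^hN^{h+3}W$, and each of the fewer than $N$ other edges has absolute weight at most $N^{h+2}W$.
So $u(C)$ has sign~$(-1)^h$.

Otherwise, $u(C)=N^{d+1}g(C)+\sum_{f\in C}(-N)^{p(f)}$.
The last sum has absolute value at most~$N^d$, and it has sign~$(-1)^h$ because the terms of priority~$h$ again dominate.
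So $u(C)$ has the sign of~$g(C)$ if $g(C)\ne0$, and sign~$(-1)^h$ if $g(C)=0$.
\end{proof}

By Proposition~\ref{prop:mp}, exactly one player has a cycle-winning strategy from~$q_v$, namely the winner of the mean-payoff game $(\arena',u)$ from~$q_v$.
The next lemma says that the same player wins~$\game$ from~$v$.

\begin{lem}\label{lem:main}
Let $v\in V$.
\begin{enumerate}
\item\label{it:zero} If Player~$0$ has a cycle-winning strategy from~$q_v$, then he wins~$\game$ from~$v$.
He can even ensure $\limsup_j\Cor(\rho,j)\le(2N+3)W$.
\item\label{it:one} If Player~$1$ has a cycle-winning strategy from~$q_v$, then she wins~$\game$ from~$v$.
\end{enumerate}
\end{lem}

We postpone its proof and first derive the theorem of Schewe, Weinert, and Zimmermann, together with the reduction.

\begin{thm}\label{thm:main}
Deciding whether Player~$0$ wins a given parity game with weights from a given vertex is many-one reducible in polynomial time to deciding the winner of a mean-payoff game.
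The problem is in $\npconp$, and it can be solved in the pseudo-quasi-polynomial time $n^{O(\log n)}\cdot W^{O(1)}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:weights} and~\ref{lem:main}, Player~$0$ wins~$\game$ from~$v$ if and only if he wins the mean-payoff game $(\arena',u)$ from~$q_v$.
This game has $O(n^3)$ vertices and weights of $O(n\log n+\log W)$ bits, and it is computable in polynomial time.
This gives the reduction and membership in $\npconp$.
The running time is established in Lemma~\ref{lem:time}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

A play~$\rho'$ of~$\arena'$ from~$q_v$ consists of rounds $1,2,\dots$, each starting at step~$1$.
Its moves form a play $\rho=v_0v_1v_2\cdots$ of~$\game$, the \textbf{projection} of~$\rho'$, where round~$k$ leads from $v_{k-1}$ to~$v_k$.
A request at a position $j\ge1$ is \textbf{pending} from the move to~$v_j$ until it is answered or a forfeit occurs.
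We write $\limsup\rho'$ for the largest priority that occurs infinitely often in~$\rho'$.
We say that $\rho'$ has \textbf{bounded energy} if the energies of its prefixes are bounded from above and from below.

\begin{rem}\label{rem:track}
\hfill
\begin{enumerate}
\item\label{it:r} At all times, $r$ is the largest color of a pending request, or $0$ if there is none.
This follows by induction: if $\max\{r,c\}$ is even, then the color~$c$ is even and answers all pending requests, and if it is odd, then it is the largest pending color after seeing~$c$.
\item\label{it:m} If $\rho'$ has infinitely many forfeits, then $\limsup\rho'=2d+1$ is odd.
Otherwise, $\limsup\rho'$ is even if and only if $\rho$ satisfies the parity condition.
Indeed, with finitely many switches we have $\limsup\rho'=\limsup_j\col(v_j)$.
With infinitely many we have $\limsup\rho'=d+\limsup_j\col(v_j)$, because each switch reports the largest color since the previous flip.
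\end{enumerate}
\end{rem}

Both items of Lemma~\ref{lem:main} rest on the same observation.

\begin{lem}\label{lem:plays}
Let $\sigma$ be a cycle-winning strategy for Player~$i$ from~$q_v$.
\begin{enumerate}
\item\label{it:drop} Every finite path~$\pi$ without flips in $\arena'[\sigma,q_v]$ satisfies $(-1)^ig(\pi)\ge-NW$.
\item\label{it:par} If a play~$\rho'$ from~$q_v$ is consistent with~$\sigma$ and has infinitely many flips or bounded energy, then $\limsup\rho'\equiv i\pmod 2$.
\end{enumerate}
\end{lem}

\begin{proof}
Every simple cycle~$C$ without flips in $\arena'[\sigma,q_v]$ satisfies $(-1)^ig(C)\ge0$.
Applying the cycle decomposition to~$\pi$ yields Item~\ref{it:drop}.

For Item~\ref{it:par}, let $h=\limsup\rho'$ and decompose a suffix of~$\rho'$ that has no priority above~$h$.
As the stack is bounded, infinitely many of the removed cycles have largest priority~$h$.
It suffices to show that one of them is judged by its priority.
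If $\rho'$ has infinitely many flips, then $h\ge d$, so each of these cycles contains a flip.
Otherwise $h<d$, so the suffix has no flips and all removed cycles satisfy $(-1)^ig(C)\ge0$.
Their energies are integers with bounded partial sums, so almost all of them are zero.
\end{proof}

\subsubsection{Proof of Item~\ref{it:zero} of Lemma~\ref{lem:main}}

Let $\sigma$ be cycle-winning for Player~$0$.
Along with the play $\rho=v_0v_1v_2\cdots$ of~$\game$, he builds a play~$\rho'$ that is consistent with~$\sigma$ and has projection~$\rho$.
He takes his moves and forfeits from~$\sigma$, copies the moves of Player~$1$, and decides step~$3$ on her behalf as follows.

Let $r_k$ and $s_k$ be the values of $r$ and $s$ after round~$k$, with $r_0=0$ and $s_0=+1$.
Define the \textbf{balance}
\[
x_k=\begin{cases}0&\text{if } r_k=0,\\ x_{k-1}+w(v_{k-1},v_k)&\text{otherwise.}\end{cases}
\]
If round~$k$ reaches step~$3$, then $r_k$ and $x_k$ are already determined.
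He switches if and only if $r_k=0$ or $s_{k-1}x_k>0$.
This rule ensures $s_kx_k=-|x_k|$ for all~$k$.
Moreover, if round~$k$ ends with a flip, then $|x_k|\le W$, since either $x_k=0$ or $s_{k-1}x_{k-1}\le0<s_{k-1}x_k$.

Now fix~$k$ and let $j\le k$ be the last round up to~$k$ that ends with a flip, or $j=0$ if there is none.
Each of the rounds $j+1,\dots,k$ has sign~$s_j$ and ends with $r\ne0$.
Hence their total energy is
\begin{equation}\label{eq:balance}
s_j(x_k-x_j)=|x_j|-|x_k| .
\end{equation}
By Item~\ref{it:drop} of Lemma~\ref{lem:plays}, this is at least~$-NW$.
As $|x_j|\le W$, we obtain
\[
|x_k|\le(N+1)W\qquad\text{for all }k.
\]

If $\rho'$ has only finitely many flips, then it has bounded energy, by~\eqref{eq:balance} and this bound.
So Item~\ref{it:par} of Lemma~\ref{lem:plays} applies in any case, and $\limsup\rho'$ is even.
By Remark~\ref{rem:track}, there are only finitely many forfeits and $\rho$ satisfies the parity condition.

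Thus, almost every request is posed at a position $j\ge1$ after the last forfeit and has a first answer at some position~$k$.
Such a request is pending after each of the rounds $j,\dots,k-1$, so $r_j,\dots,r_{k-1}$ are nonzero.
Therefore $w(v_j\cdots v_\ell)=x_\ell-x_j$ for $j\le\ell<k$.
Adding the last edge gives $\Cor(\rho,j)\le2(N+1)W+W$.
\qed

\subsubsection{Proof of Item~\ref{it:one} of Lemma~\ref{lem:main}}

Let $\tau$ be cycle-winning for Player~$1$.
She likewise builds a play~$\rho'$ that is consistent with~$\tau$ and has projection~$\rho$, and she decides step~$2$ on behalf of Player~$0$.
In round~$k$, with $b$ forfeits so far, she forfeits if and only if some pending request~$j$ satisfies $|w(v_j\cdots v_k)|>b$.
Such a request has $\Cor(\rho,j)>b$.

If there are infinitely many forfeits, then they are caused by pairwise distinct requests.
Hence $\limsup_j\Cor(\rho,j)=\infty$, and Player~$1$ wins~$\rho$.

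Now assume that there are exactly $b<\infty$ forfeits.
We claim that $\rho'$ has infinitely many flips or bounded energy.
Suppose it has finitely many flips.
From some round on, $s$ is then constant and $r$ is nonzero, so $r$ never decreases and eventually stabilizes.
A pending request~$j$ of this final color is never answered, since an answer would set $r$ to~$0$.
As it causes no further forfeit, $|w(v_j\cdots v_k)|\le b$ for all large~$k$.
Since $s$ is eventually constant, the energy is bounded, which proves the claim.

By Item~\ref{it:par} of Lemma~\ref{lem:plays}, $\limsup\rho'$ is odd.
By Remark~\ref{rem:track}, $\rho$ violates the parity condition, so Player~$1$ wins~$\rho$.
\qed

\section{Running Time}

Every algorithm for mean-payoff games now solves parity games with weights.
In particular, the polynomial-time algorithms announced in 2026 (see Section~\ref{sec:concl}) give more than the bound in Theorem~\ref{thm:main}.
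We do not want the theorem to depend on them, so we derive the bound from an older tool.
The classical pseudo-polynomial algorithms do not suffice, as the weights~$u$ are exponential in~$d$.
We therefore treat energies and priorities separately, in the spirit of~\cite{DJL18}.
We use energy progress measures~\cite{BCDGR11} for the former, and the separating automata behind the quasi-polynomial algorithms for parity games~\cite{CJKLS17} for the latter.

\begin{prop}[\cite{JL17,CDFJLP19}]\label{prop:sep}
Given $N$, one can construct in time $N^{O(\log N)}$ a deterministic safety automaton over the priorities $\{0,\dots,N\}$ with the following properties.
\begin{enumerate}
\item It accepts the priority sequence of every infinite path in every edge-labeled graph with at most $N$ vertices in which the largest priority of each cycle is even.
\item It rejects every sequence whose limit superior is odd.
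\end{enumerate}
\end{prop}

\begin{lem}\label{lem:time}
Which player has a cycle-winning strategy from~$q_v$ can be decided in time $n^{O(\log n)}\cdot W^{O(1)}$.
\end{lem}

\begin{proof}
Consider the following safety game.
The players play in~$\arena'$ from~$q_v$, and Player~$0$ announces a level $e\in\{0,\dots,NW\}$ at the start and after each edge.
After an edge~$f$ that is not a flip, the new level has to satisfy $e'\le e+g(f)$, and we say that he \emph{discards} the difference.
The automaton of Proposition~\ref{prop:sep} reads $d$ if he discards a positive amount, and $p(f)$ otherwise.
Player~$0$ loses if he has no legal level or if the automaton rejects.
This game has size $n^{O(\log n)}\cdot W^{O(1)}$ and, being a safety game, is solvable in linear time.
We show that it is won by the player with the cycle-winning strategy.

Let $\sigma$ be cycle-winning for Player~$0$.
He follows~$\sigma$, and at a vertex~$q$ he announces the maximum of $-g(\pi)$ over all finite, possibly empty, paths~$\pi$ from~$q$ without flips in $\arena'[\sigma,q_v]$.
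These levels lie in $\{0,\dots,NW\}$ by Lemma~\ref{lem:plays}, and they satisfy $e'\le e+g(f)$ by definition.
Each edge of $\arena'[\sigma,q_v]$ is now always read as the same priority.
On every simple cycle, and hence on every cycle, the largest priority read is even:
a cycle with a flip keeps its largest priority, a cycle without flips on which he discards has largest priority~$d$, and any other cycle has energy zero and keeps all its priorities.
So the automaton accepts.

Let $\tau$ be cycle-winning for Player~$1$.
Suppose that she follows~$\tau$ and Player~$0$ always has a legal level, and let $\rho'$ be the resulting play of~$\arena'$.
If $\rho'$ has finitely many flips, consider a path that starts after the last one.
Its energy equals the change in level plus the total amount discarded, and is at most $NW$ by Lemma~\ref{lem:plays}.
Hence $\rho'$ has bounded energy, and Player~$0$ discards only finitely often.
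If $\rho'$ has infinitely many flips, then $\limsup\rho'\ge d$, and discarding does not affect the limit superior.
In both cases, the sequence read has limit superior $\limsup\rho'$, which is odd by Lemma~\ref{lem:plays}.
So the automaton rejects.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have reproved the complexity bounds for parity games with weights by a reduction to one mean-payoff game.
The reduction has three further consequences, none of which is used above.

First, Lemma~\ref{lem:main} shows that Player~$0$ can guarantee the cost bound $O(nd^2W)$ wherever he wins.
This improves the upper bound $O((ndW)^2)$ of~\cite{SWZ19}, and for a fixed number of colors it matches the lower bound $(n-1)W$ given there.

Second, mean-payoff parity games reduce to energy parity games~\cite{CD12}, which reduce to parity games with weights~\cite[Section~8]{SWZ19}.
Since mean-payoff games are a special case of mean-payoff parity games, all four problems are polynomial-time equivalent.
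For comparison, the recent algorithm for mean-payoff parity games in~\cite{Ope26} makes quasi-polynomially many mean-payoff queries.

Third, upper bounds for mean-payoff games transfer.
Solving parity games with weights is thus in $\textsc{UP}\cap\textsc{co-UP}$ by~\cite{Jur98}.
Moreover, a recent preprint of Comin~\cite{Com26}, which refines an algorithm by OpenAI, solves mean-payoff games with polynomially many arithmetic operations on numbers of polynomial length.
Given that result, parity games with weights, energy parity games, and mean-payoff parity games are all solvable in polynomial time.

We leave open whether the factor~$d^2$ in the cost bound can be removed, and whether forfeits and switches also help with Streett games with weights.

\end{document}
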